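\documentclass{elsarticle}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\k}{\mathbb{K}}
\newcommand{\se}{\subseteq}
\newcommand{\de}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\begin{frontmatter}
\title{Degree bounds for Waring and cactus decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
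We bound the degree of the monomial bases needed by the decomposition algorithms of Bernardi and Taufer. If a form of degree $d\geq 3$ has $n+1$ essential variables and cactus rank $r$, then each of its minimal apolar schemes has a complete staircase basis of degree at most $\max\{d,(r-n+d-1)/2\}$. For every $d \geq 3$ this bound is attained with every integer value larger than $d$, so minimal apolar schemes need not be regular in degree $d$.
We also show that the bound $d$ of the Waring case cannot be lowered to $d-1$: there are cubics whose Waring decomposition is unique and consists of linear forms with dependent squares.
\end{abstract}
\end{frontmatter}
\tableofcontents

\section{Introduction}

Writing a symmetric tensor as a short sum of simple ones is a basic task in algebraic geometry, signal processing and complexity theory. In terms of polynomials, one is given a form $F$ of degree $d$ in $n+1$ variables and asks for an expression
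$$F=\sum_{i=1}^r L_i^d$$
with as few linear forms $L_i$ as possible. This is a \emph{Waring decomposition}, and $r$ is the \emph{Waring rank} of $F$. If the set of points $[L_i]$ is replaced by an arbitrary finite scheme apolar to $F$, the least possible length is the \emph{cactus rank}, and the schemes of that length are called \emph{minimal}.

\medskip

The methods of J.J. Sylvester and of A. Iarrobino and V. Kanev \cite{IK} recover a decomposition from catalecticant matrices. J. Brachat, P. Comon, B. Mourrain and E. Tsigaridas \cite{BCMT} went beyond their range by guessing a monomial basis for the coordinate ring of the unknown points and completing a Hankel matrix accordingly. Both the number of guesses and the number of unknown entries grow with the degree of the monomials, so one needs to know how large this degree can be.

A. Bernardi and D. Taufer proved that for a Waring decomposition the basis can be taken to be a complete staircase of degree at most $d$ \cite[Theorem 3.9]{BT}. For their tangential and cactus algorithms they had to allow degree $r$. They left two questions \cite[Remark 5.4 and Section 7.2]{BT}: whether degree $d-1$ is enough in the Waring case, as they suspected, and whether degree $d$ is enough in the other two. The least degree of a basis is the \emph{regularity} of the scheme, and in these terms the cactus question is Problem 4 of the collection \cite{Ges}.

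A. Bernardi, A. Oneto and D. Taufer \cite{BOT} later obtained the bound $d$ for minimal tangential decompositions, and for minimal schemes of length $r\leq 2d+1$. They also found irredundant apolar schemes of regularity larger than $d$, but those are not minimal. E. Barrilli, B. Mourrain and D. Taufer \cite{BMT} treat schemes of small regularity, while A. Bernardi, J. Jelisiejew and O. Reig Fit\'e \cite{BJR} reduce the possible shapes of the staircase. For an arbitrary minimal scheme of a form with $n+1$ essential variables, the only earlier degree bound we know is $r-n$, which holds because the Hilbert function increases strictly until it reaches $r$.

\medskip

The Waring question is tied to Comon's conjecture. If the powers $L_i^{d-1}$ in a Waring decomposition are dependent, then the tensor rank of $F$ is smaller than its Waring rank. Cubics with such a gap were constructed by Y. Shitov \cite{Sh2} (see also \cite{Sh1,Dr}) and, in $27$ variables, by B. Lovitz \cite{Lov}, both through Shitov's method of adjoining slices. J. Li \cite{Li} showed that the gap can exceed one. The question of \cite{BT} asks for more than a gap: to answer it in the negative one must find a dependence in \emph{every} Waring decomposition of some form.

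\subsection{Novel contribution}

Our main result extends \cite[Theorem 3.9]{BT} to the cactus case, with a sharp bound.
\begin{itemize}
\item Let $F$ have degree $d\geq 3$, $n+1$ essential variables and cactus rank $r$. Every minimal scheme apolar to $F$ has a complete staircase basis of degree at most
\begin{equation}\label{eq:beta}
\beta(d,n,r)=\max\left\{d,\ \left\lfloor \frac{\min\{r,\ r-n+d-1\}}{2}\right\rfloor\right\}
\end{equation}
(Theorem \ref{thm:upper}). In particular degree $d$ suffices if $r\leq 2d+1$ or $r\leq n+d+2$.
\item For all $k>d\geq 3$ we give an explicit form of degree $d$, with $25k+d$ essential variables and cactus rank $27k$, all of whose minimal schemes need degree exactly $k=\beta(d,n,r)$ (Theorem \ref{thm:sharp}). Hence no bound in terms of $d$ alone exists, and \cite[Problem 4]{Ges} has a negative answer. So does the analogous question on generalized additive decompositions in \cite[Problem 6]{Ges} (Example \ref{ex:gad}).
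\item Degree $d-1$ does not suffice in the Waring case. In sufficiently many variables, the sum of the Fermat cubics of two general orthonormal frames has a unique Waring decomposition, and this decomposition has no basis of degree $2$ (Theorem \ref{thm:waring}). These cubics are also counterexamples to Comon's conjecture, obtained without adjoining slices.
\end{itemize}
The last result concerns $d=3$ only. We do not decide whether the Waring bound is optimal for each fixed $d\geq 4$.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes the language and proves three algebraic lemmas. Section \ref{sec:waring} deals with Waring decompositions and Section \ref{sec:cactus} with minimal schemes; they can be read independently. Section \ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The field $\k$ is algebraically closed of characteristic zero. We write $V$ for the $(n+1)$-dimensional space of linear forms and $S^dV$ for the forms of degree $d$, which are functions on $V^*$. The derivative along $v\in V^*$ is $\de_v$. A form $F$ is \emph{concise} if $\de_vF\neq0$ for all $v\neq0$, that is, if all the variables are essential.

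If $U,W$ are subspaces of an algebra, $UW$ denotes the span of the products of their elements. When a subspace $U\se V$ has been fixed, a bar denotes the image in $\Sym(V/U)$. The kernel of $S^2V\to S^2\ov V$ is $UV$, and its elements are quadrics of rank at most $2\dim U$.

\subsection{Algebraic tools}

The first lemma says that a small space of quadrics has few linear syzygies, once a few variables have been set to zero.

\begin{lemma}\label{lem:syz}
Let $P\se S^2V$ be a subspace with $\dim P\leq p$, where $p\geq1$, and let $s=\lceil\sqrt{8p}\,\rceil$. There is a subspace $U\se V$ with $\dim U\leq\sqrt{2p}$ such that the kernel of the multiplication map $\ov P\otimes\ov V\to S^3\ov V$ has dimension at most $sp$.
\end{lemma}
\begin{proof}
Choose $U$ maximizing $\dim(P\cap UV)-\frac s4\dim U$. The maximum is nonnegative, so $\dim U\leq 4p/s\leq\sqrt{2p}$. By maximality,
$$\dim(\ov P\cap W\ov V)\leq \tfrac s4\dim W\qquad\text{for every subspace } W\se\ov V.$$
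At a quadric $q$ of rank $\rho$, the tangent space to the variety of quadrics of rank $\rho$ is $W\ov V$, where $W$ is the $\rho$-dimensional space of essential variables of $q$. Hence the locus of quadrics of rank $\rho$ in $\mathbb P(\ov P)$ has dimension at most $\min\{s\rho/4,p\}-1$.

Fix $q$ of rank $\rho\geq1$ and consider the tuples $(v_1,\dots,v_s)\in(\ov V^*)^s$ on whose span $q$ vanishes. Modulo the radical of $q$, such a tuple spans an isotropic subspace of some dimension $j\leq\min\{s,\rho/2\}$. These subspaces form a variety of dimension $j(\rho-j)-\binom{j+1}2$, so the tuples with a given $j$ have codimension
$$(s-j)(\rho-j)+\binom{j+1}{2}.$$
This is at least $s\rho/4$ if $j\leq s/2$, and at least $s^2/8\geq p$ otherwise. Comparing the two estimates, we see that no nonzero element of $\ov P$ vanishes on the span $T$ of a general tuple.

Let $y_1,y_2,\dots$ be a basis of $T^\perp\se\ov V$, and suppose that $\sum_i q_iy_i=0$ with $q_i\in\ov P$. Differentiating with respect to $y_i$ and restricting to $T$ gives $q_i|_T=0$, so $q_i=0$. Thus multiplication is injective on $\ov P\otimes T^\perp$, which has codimension at most $sp$.
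\end{proof}

The next lemma comes from the linear version of Dyson's transform, used for Kneser-type theorems in \cite{HLX,BL}. We include its proof.

\begin{lemma}\label{lem:dyson}
Let $W$ be a subspace of a finite-dimensional commutative $\k$-algebra, with $1\in W$. There are subspaces $1\in C\se W\se D\se W^2$ such that $CD\se D$ and $\dim C+\dim D=2\dim W$.
\end{lemma}
\begin{proof}
Consider the pairs $(C,D)$ with $1\in C\se W\se D$, $CD\se W^2$ and $\dim C+\dim D=2\dim W$. One of them is $(W,W)$. Take one with $\dim C$ minimal. If $a\in D$ is a unit, then $(C\cap a^{-1}D,\ D+aC)$ is again such a pair, so $aC\se D$. The units in $D$ form a nonempty Zariski open subset, hence they span $D$. Therefore $CD\se D$, and $D\se CD\se W^2$.
\end{proof}

The last lemma rests on the classical maximal rank argument for spaces of matrices \cite{Fl}.

\begin{lemma}\label{lem:ann}
Let $H$ be a commutative $\k$-algebra and $E$ an $H$-module of finite dimension over $\k$. There is an ideal $\mathfrak a\se H$ of codimension at most $\dim E$ such that $\mathfrak a^2E=0$.
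\end{lemma}
\begin{proof}
Choose $v\in E$ with $\dim Hv$ maximal, and let $\mathfrak a=\Ann(v)$, which has codimension $\dim Hv$. Let $h_1v,\dots,h_sv$ be a basis of $Hv$. Suppose that $aw\notin Hv$ for some $a\in\mathfrak a$ and $w\in E$. For general $\varepsilon\in\k$, the vectors $h_i(v+\varepsilon w)$ and $aw=\varepsilon^{-1}a(v+\varepsilon w)$ are then independent, against maximality. So $\mathfrak aE\se Hv$, and $\mathfrak a^2E=0$.
\end{proof}

\subsection{Apolarity}\label{sec:apolarity}

For $0\neq u\in V^*$, the chart $\{u\neq0\}$ of $\mathbb PV$ has coordinate ring $R=\Sym(V^*)/(u-1)$, a polynomial ring in $n$ variables. The space $R_{\leq d}$ of polynomials of degree at most $d$ is identified with $S^dV^*$. A form $F\in S^dV$ defines the functional $f^*$ on $R_{\leq d}$ with $f^*(v^d)=F(v)$. An \emph{extension} of $f^*$ is a functional $\Lambda\in R^*$ which restricts to $f^*$. As in \cite{BT}, we put
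$$I_\Lambda=\{a\in R\mid\Lambda(aR)=0\},\qquad \A_\Lambda=R/I_\Lambda.$$
The pairing $(a,b)\mapsto\Lambda(ab)$ is nondegenerate on $\A_\Lambda$. Conciseness of $F$ means that
\begin{equation}\label{eq:concise}
f^*(lR_{\leq d-1})\neq0\qquad\text{for every nonzero } l\in R_{\leq1}.
\end{equation}

\begin{defn}
A finite scheme $Z=\Spec R/I$ is \emph{apolar} to $F$ if $f^*$ vanishes on $I\cap R_{\leq d}$. Its \emph{regularity} $\reg Z$ is the least $j$ such that $R_{\leq j}\to R/I$ is surjective.
\end{defn}

Neither notion depends on the chart containing $Z$. If $Z$ is apolar to $F$, some extension $\Lambda$ vanishes on $I$, and then $I\se I_\Lambda$. Since $\Spec\A_\Lambda$ is apolar too, $I=I_\Lambda$ when $Z$ is minimal. Regularity does not increase on passing to a subscheme. A scheme of length $e$ on a line has regularity $e-1$. For a set of points $[L_i]$, it is the least $j$ such that the powers $L_i^j$ are independent.

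A \emph{complete staircase} is a set of monomials of $R$ which is closed under division and contains all the variables. The \emph{degree} of a set of monomials is the largest degree of its elements. The argument of \cite[Theorem 3.9]{BT} gives the following.

\begin{lemma}\label{lem:basis}
Let $Z=\Spec R/I$ be apolar to a concise form. Every monomial basis of $R/I$ has degree at least $\reg Z$, and some basis is a complete staircase of degree $\reg Z$.
\end{lemma}
\begin{proof}
The first claim is clear. The standard monomials of $I$ for a graded order are closed under division, and those of degree at most $j$ are a basis of the image of $R_{\leq j}$. They include the variables, since $I\cap R_{\leq1}=0$ by \eqref{eq:concise}.
\end{proof}

\section{The Waring case}\label{sec:waring}

In this section $V$ has basis $x_1,\dots,x_m$, and all the constants implied by $O(\cdot)$ are absolute.

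\subsection{Two orthonormal frames}

A \emph{frame} is the $m$-tuple of linear forms obtained by applying a matrix of $\SO_m$ to $(x_1,\dots,x_m)$. Pairs of frames form an irreducible variety. Given two frames $(L_1,\dots,L_m)$ and $(L_{m+1},\dots,L_{2m})$, we set
$$F=\sum_{i=1}^{2m}L_i^3,\qquad N=\sum_{i=1}^{2m}L_i,\qquad Q=\langle L_1^2,\dots,L_{2m}^2\rangle .$$
Let $c\in\k^{2m}$ have entries $c_i=1$ for $i\leq m$ and $c_i=-1$ for $i>m$. Then $\sum_ic_iL_i^2=0$ and $\sum_ic_i^3=0$, so that
\begin{equation}\label{eq:shift}
\sum_{i=1}^{2m}(L_i+c_iM)^3=F+3M^2N\qquad\text{for every }M\in V.
\end{equation}
For a set of indices $S$ we write $V_S=\langle L_i\mid i\in S\rangle$.

\begin{lemma}\label{lem:general}
A general pair of frames has the following properties.
\begin{enumerate}[(i)]
\item Any $m$ of the $L_i$ are independent, and so are any $m-2$ of them together with $N$.
\item If $\alpha\in\k^{2m}$ and $\sum_i\alpha_iL_i^2$ has rank $\rho\leq(m-4)/5$, then for some $\gamma\in\k$ the vector $\alpha-\gamma c$ has exactly $\rho$ nonzero entries. In particular $\dim Q=2m-1$ if $m\geq4$.
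\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the first frame is $(x_1,\dots,x_m)$ and that the second is given by a general $\Omega\in\SO_m$.

$(i)$ For each choice of indices the condition is open, so one example is enough. Take for $\Omega$ a permutation matrix which makes the chosen $L_i$ distinct variables, and change one sign if the determinant requires it. If only $m-2$ forms are chosen, one of the two remaining variables has coefficient $2$ in $N$.

$(ii)$ The matrix of the quadric is $E=D_1+\Omega^tD_2\Omega$, where the diagonal matrices $D_1,D_2$ carry the two halves of $\alpha$. Fix $\rho$ and let $\mu=m-2\rho-3$. Consider the triples $(D_1,E,\Omega)$ where $D_1$ is diagonal, $E$ is symmetric of rank $\rho$, and $\Omega(E-D_1)\Omega^t$ is diagonal with no entry occurring more than $\mu$ times on the diagonal. The pair $(D_1,E)$ depends on at most $m+\rho m$ parameters. Once it is fixed, $\Omega$ lies in finitely many cosets of products of orthogonal groups of sizes at most $\mu$, and these have dimension at most $m(\mu-1)/2$. So the triples form a set of dimension at most
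$$m(\rho+1)+\frac{m(\mu-1)}2=\frac{m(m-2)}{2}<\dim\SO_m.$$
Hence, for general $\Omega$ and every $\alpha$ as in the statement, some diagonal entry of $D_2$ occurs at least $m-2\rho-2$ times. After subtracting a multiple of $c$ from $\alpha$, the matrix $D_2$ has rank at most $2\rho+2$, and so $D_1$ has rank at most $3\rho+2$. Now $\alpha$ has at most $5\rho+4\leq m$ nonzero entries, and by $(i)$ their number is the rank of the quadric.
\end{proof}

Identity \eqref{eq:shift} yields many expressions of $F$ with few cubes. The next lemma will show that none of them competes with the original one.

\begin{lemma}\label{lem:remainder}
Let $S$ be a set of $b$ indices such that $N$ and the $L_i$, $i\in S$, are independent. For every nonzero $M\in V$, the Waring rank of
$$G=\sum_{i\in S}(L_i+c_iM)^3-3M^2N$$
is larger than $b$.
\end{lemma}
\begin{proof}
With $L_i'=L_i+c_iM$ we have
$$\tfrac13\de_vG=\sum_{i\in S}L_i'(v)L_i'^2-2M(v)MN-N(v)M^2 .$$
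A sum of $b$ cubes has at most $b$ independent first derivatives.

Suppose that $M\notin V_S$. Then $M$ and the $L_i'$ are independent; let $v_0$ and $v_i$ be vectors dual to them. Modulo $M$ we have $\frac13\de_{v_i}G\equiv L_i'^2$. Moreover $\frac13\de_{v_0}G=-M(2N+N(v_0)M)$ is nonzero: otherwise, evaluating the second factor at $v_0$ would give $N(v_0)=0$, and then $N=0$. So $G$ has $b+1$ independent derivatives.

Suppose now that $M\in V_S$, and regard $G$ as a form in the $b+1$ variables $N$ and $L_i$. If $\de_vG=0$, the terms involving $N$ give $M(v)=0$. Then $M$ divides the quadric $\sum_{i\in S}L_i(v)L_i^2$, and this quadric is zero only if $v=0$. Since $b-1$ of the $L_i$ remain independent modulo $M$, such $v$ form a space of dimension at most one. So $G$ has at least $b$ independent derivatives. If its rank were at most $b$, it would be a sum of cubes of $b$ independent linear forms, and $\de_v^2G=0$ would imply $\de_vG=0$. The derivative with respect to $N$ contradicts this.
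\end{proof}

\subsection{Comparing two decompositions}

We first show that linear forms satisfying a certain tangency condition agree with the $L_i$ modulo a small space of variables.

\begin{prop}\label{prop:align}
Let $m$ be sufficiently large, and let the frames satisfy $(i)$ and $(ii)$ of Lemma \ref{lem:general}. Let $M_1,\dots,M_{2m}\in V$ and $Q'=\langle M_1^2,\dots,M_{2m}^2\rangle$, and assume that
\begin{equation}\label{eq:tangent}
L_i^2L_j-L_j^2L_i\in Q'V\qquad\text{whenever $L_i,L_j$ belong to the same frame.}
\end{equation}
Then there are a subspace $U\se V$ and a set $S_0$ of $O(\sqrt m)$ indices, with $V_{S_0}\se U$, such that modulo $U$ the following hold.
\begin{enumerate}[(i)]
\item The forms $\ov L_i$, $i\notin S_0$, are nonzero and pairwise non-proportional. Every linear relation among their squares is a multiple of $(c_i)_{i\notin S_0}$.
\item Every $\ov M_j$ is a multiple, possibly zero, of one of these forms.
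\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: there is $U_1\se V$ of dimension $O(\sqrt m)$ with $Q'\se Q+U_1V$.}
Apply Lemma \ref{lem:syz} to $P=Q+Q'$ with $p=4m$. We obtain a subspace $U_0$ of dimension $\nu=O(\sqrt m)$ such that, modulo $U_0$, the kernel $\Sigma$ of $\ov P\otimes\ov V\to S^3\ov V$ has dimension $O(m^{3/2})$.

Fix one of the two frames, and let $\delta$ be the dimension of the span of its squares in $\ov P/\ov{Q'}$. By \eqref{eq:tangent}, the tensors $\ov L_i^2\otimes\ov L_j-\ov L_j^2\otimes\ov L_i$ of this frame lie in $\Sigma+\ov{Q'}\otimes\ov V$. Hence their images in $(\ov P/\ov{Q'})\otimes\ov V$ span a space of dimension at most $\dim\Sigma$.

This space is the image of the skew-symmetric tensors of $\k^m\otimes\k^m$ under $\varphi\otimes\psi$, where $\varphi:e_i\mapsto \ov L_i^2+\ov{Q'}$ has rank $\delta$ and $\psi:e_i\mapsto\ov L_i$ has rank $m-\nu$. Let $X,Y\se(\k^m)^*$ be the images of the transposes of $\varphi$ and $\psi$, and let $e=\dim(X\cap Y)\leq\min\{\delta,m-\nu\}$. By duality the dimension of our space is
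$$\dim(X\wedge Y)=\delta(m-\nu)-\binom{e+1}2\geq\frac{\delta(m-\nu-1)}2 .$$
Therefore $\delta=O(\sqrt m)$ for both frames, and $\dim\ov P\leq 2m+O(\sqrt m)$.

The kernel of $Q\to\ov Q$ consists of quadrics of rank at most $2\nu$. By Lemma \ref{lem:general}$(ii)$ it is covered by finitely many subspaces of dimension at most $2\nu$, so it is contained in one of them. Thus $\dim\ov Q\geq2m-1-2\nu$, and $\ov P/\ov Q$ is spanned by $O(\sqrt m)$ of the squares $\ov M_j^2$. Adding the corresponding $M_j$ to $U_0$ gives $U_1$.

\smallskip
\emph{Step 2: construction of $U$.}
Among the sets of indices $S$ with $\dim(U_1\cap V_S)\geq|S|/3$, which include the empty set, let $S_0$ be a largest one. Put $U=U_1+V_{S_0}$. Both $|S_0|$ and $\dim U$ are $O(\sqrt m)$. From now on bars refer to $U$.

Let $T$ be a nonempty set of indices, disjoint from $S_0$, with $|S_0|+|T|\leq m$. By Lemma \ref{lem:general}$(i)$ and the maximality of $S_0$,
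$$e_T:=\dim(U\cap V_T)=\dim(U_1\cap V_{S_0\cup T})-\dim(U_1\cap V_{S_0})<|T|/3 .$$
A quadric $\sum_{i\in T}\alpha_i\ov L_i^2$ with all $\alpha_i\neq0$ is the restriction of a nondegenerate quadric in $|T|$ variables to a subspace of codimension $e_T$. Its rank is therefore at least $|T|-2e_T$. So it is nonzero, and it has rank at least $2$ if $|T|\geq2$. The cases $|T|=1,2$ give the first sentence of $(i)$.

Finally, suppose that $\sum_i\alpha_i\ov L_i^2$ has rank at most one. Then $\sum_i\alpha_iL_i^2$ has rank at most $2\dim U+1$. By Lemma \ref{lem:general}$(ii)$, some $\alpha-\gamma c$ has only $O(\sqrt m)$ nonzero entries. By the previous paragraph at most one of them lies outside $S_0$, and none does if $\sum_i\alpha_i\ov L_i^2=0$. This completes $(i)$. It also proves $(ii)$, because $\ov M_j^2\in\ov Q$ by Step 1.
\end{proof}

\begin{prop}\label{prop:unique}
In the setting of Proposition \ref{prop:align}, assume also that $F=\sum_{j=1}^{2m}M_j^3$. Then the cubes $M_j^3$ are a permutation of the cubes $L_i^3$.
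\end{prop}
\begin{proof}
Take $U$ and $S_0$ as above. The cubes $\ov L_i^3$, $i\notin S_0$, are independent. Indeed, differentiating a relation $\sum\alpha_i\ov L_i^3=0$ and using Proposition \ref{prop:align}$(i)$ shows that the form $c_i\alpha_i\ov L_i$ does not depend on $i$, which forces it to be zero.

For $i\notin S_0$, let $Y_i$ be the set of those $j$ for which $\ov M_j$ is a nonzero multiple of $\ov L_i$. For $j\in Y_i$ write $M_j^3=\mu_j(L_i+P_j)^3$, with $\mu_j\in\k$ and $P_j\in U$. All the other $M_j$ lie in $U$. Reducing $\sum L_i^3=\sum M_j^3$ modulo $U$ gives $\sum_{j\in Y_i}\mu_j=1$, so no $Y_i$ is empty. Reducing it modulo the square of the ideal generated by $U$ then gives
$$\sum_{i\notin S_0}\ov L_i^2\otimes\sum_{j\in Y_i}\mu_jP_j=0\qquad\text{in }S^2\ov V\otimes U.$$
Hence there is $M\in U$ such that $\sum_{j\in Y_i}\mu_jP_j=c_iM$ for all $i\notin S_0$. In particular, if $Y_i=\{j\}$ then $M_j^3=(L_i+c_iM)^3$.

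Let $S$ consist of $S_0$ and of the indices $i$ with $|Y_i|\geq2$. As $\sum|Y_i|\leq2m$, we have $b:=|S|\leq2|S_0|\leq m-2$. Remove from $\sum M_j^3$ the $2m-b$ terms $(L_i+c_iM)^3$ with $i\notin S$. By \eqref{eq:shift}, the remaining $b$ cubes add up to
$$\sum_{i\in S}(L_i+c_iM)^3-3M^2N .$$
By Lemmas \ref{lem:general}$(i)$ and \ref{lem:remainder}, $M=0$. So these $b$ cubes add up to $\sum_{i\in S}L_i^3$. Taking derivatives, we see that the corresponding squares $M_j^2$ are a basis of $\langle L_i^2\mid i\in S\rangle$. The only squares in this space are the multiples of the $L_i^2$, and comparing coefficients ends the proof.
\end{proof}

\subsection{Choice of the basis}

It remains to remove hypothesis \eqref{eq:tangent}. We differentiate a decomposition along the family of frames, as in Terracini's lemma and in Connelly's work on global rigidity \cite{Con}.

\begin{thm}\label{thm:waring}
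For $m$ sufficiently large and a general pair of frames, the cubic $F=\sum_{i=1}^{2m}L_i^3$ is concise, it has Waring rank $2m$, and this is its only Waring decomposition. Every monomial basis of the coordinate ring of this decomposition contains a monomial of degree at least $3$.
\end{thm}
\begin{proof}
Let $\mathcal U$ be a dense open set of pairs of frames on which Lemma \ref{lem:general} holds. Let $\mathcal X\se\mathcal U\times V^{2m}$ be the reduced locally closed set where $\sum_jM_j^3=F$ and the $M_j^3$ are not a permutation of the $L_i^3$. The $M_j$ may be zero, so $\mathcal X$ also accounts for shorter expressions.

Suppose that $\mathcal X\to\mathcal U$ is dominant. By generic smoothness, its differential is surjective at some point of $\mathcal X$. At that point, for $L_i,L_j$ in the same frame, we can lift the infinitesimal rotation $\dot L_i=L_j$, $\dot L_j=-L_i$ which fixes the other forms. Differentiating the equation of $\mathcal X$ along the lift gives
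$$L_i^2L_j-L_j^2L_i=\sum_hM_h^2\dot M_h .$$
So \eqref{eq:tangent} holds, and Proposition \ref{prop:unique} contradicts the definition of $\mathcal X$. This proves the claims on rank and uniqueness.

Projecting the $L_i$ to the space of essential variables of $F$ gives a decomposition of $F$. By uniqueness the $L_i$ lie in that space, so $F$ is concise. Finally $\sum c_iL_i^2=0$, so the points $[L_i]$ have regularity at least $3$, and Lemma \ref{lem:basis} applies.
\end{proof}

Thus Algorithm 1 of \cite{BT}, if restricted to bases of degree $d-1$, would miss the Waring decomposition of $F$ in every system of coordinates. As in \cite{Lov}, a relation among squares also lowers the tensor rank.

\begin{cor}
The cubics of Theorem \ref{thm:waring} have tensor rank smaller than their Waring rank.
\end{cor}
\begin{proof}
We have $\sum_iL_i\otimes L_i\otimes L_i=\sum_iL_i\otimes L_i\otimes(L_i-c_iL_1)$, and the first term on the right is zero.
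\end{proof}

\section{The cactus case}\label{sec:cactus}

\subsection{Choice of the basis}

As in \cite[Lemma 34]{BGI}, we trace high regularity back to a long subscheme of a line. Minimality does not exclude such a subscheme, but it forces its length to be counted twice.

\begin{prop}\label{prop:line}
Let $F\in S^dV$ be concise and let $Z$ be a minimal apolar scheme of length $r$. If a line meets $Z$ in a scheme of length $e\geq d+2$, then
$$2e\leq\min\{r,\ r-n+d+1\}.$$
\end{prop}
\begin{proof}
Write $Z=\Spec A$ with $A=R/I=\A_\Lambda$, and let $J\se R$ be the ideal of the line. Choose affine coordinates in which the line is the $t$-axis, so that $R=\k[t]\oplus J$. Then $A/JA=\k[t]/(p)$ with $\deg p=e$, and $\dim JA=r-e$. The ideal $\mathfrak b=\Ann_A(JA)$ is the orthogonal of $JA$ for the pairing given by $\Lambda$, so $\dim\mathfrak b=e$.

We claim that $\mathfrak b\se JA$. Otherwise there is $a\in R$ with $aJ\se I$ whose restriction $a_0\in\k[t]$ to the line is not divisible by $p$. Changing $a$ by an element of $I$, we may assume that $a_0\neq 0$ has degree less than $e$. Multiplying $a$ by a power of $t$, we may assume that $\deg a_0=e-1$. Put
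$$I'=(I\cap J)+a\,\k[t].$$
This is an ideal, because $aJ\se I\cap J$. We have $I'\cap J=I\cap J$, and $I'$ restricts to $(a_0)$ on the line. So $I'$ has colength $(r-e)+(e-1)=r-1$. An element of $I'\cap R_{\leq d}$ restricts to a multiple of $a_0$ of degree at most $d<e-1$, hence to zero. It therefore lies in $I'\cap J\se I$, and $f^*$ vanishes on it. Thus $I'$ defines a shorter apolar scheme. This contradiction proves the claim, and with it $e\leq r-e$.

The space $Y=J\cap R_{\leq1}$ has dimension $n-1$, and it embeds in $A$ by \eqref{eq:concise}. For $y\in Y\cap\mathfrak b$, the functional $g\mapsto\Lambda(yg)$ vanishes on $J$. Its restriction to $R_{\leq d-1}$ is then determined by its values at $1,t,\dots,t^{d-1}$, and by \eqref{eq:concise} it determines $y$. Hence $\dim(Y\cap\mathfrak b)\leq d$, and
$$r-e=\dim JA\geq\dim(Y+\mathfrak b)\geq(n-1)+e-d .$$
This is the second inequality.
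\end{proof}

\begin{thm}\label{thm:upper}
Let $F$ be a concise form of degree $d\geq3$ in $n+1$ variables, with cactus rank $r$. Every minimal scheme $Z$ apolar to $F$ satisfies $\reg Z\leq\beta(d,n,r)$, with $\beta$ as in \eqref{eq:beta}. Hence its coordinate ring has a basis which is a complete staircase of degree at most $\beta(d,n,r)$.
\end{thm}
\begin{proof}
Let $Z=\Spec A$ and assume that $\rho=\reg Z>d$. We must show that $2\rho\leq r$ and $2\rho\leq r-n+d-1$. Let $A_j$ be the image of $R_{\leq j}$ in $A$, and $h_j=\dim A_j/A_{j-1}$. Then $h_0=1$, $h_1=n$, and $h_0,\dots,h_\rho$ are positive with sum $r$. They form the Hilbert function of a standard graded algebra. By Macaulay's growth theorem, $h_j=1$ with $j\geq1$ implies $h_{j+1}\leq1$.

If $h_{\rho-1}\geq2$, it follows that $h_1,\dots,h_{\rho-1}$ are all at least $2$. Then $r\geq n+2\rho-2$, and both inequalities hold because $n\geq2$ and $d\geq3$.

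Otherwise $h_{\rho-1}=h_\rho=1$. Take $0\neq\mu\in A^*$ vanishing on $A_{\rho-1}$. For $l\in R_{\leq1}$ the functional $g\mapsto\mu(lg)$ vanishes on $A_{\rho-2}$, which has codimension two in $A$. So this functional is zero for all $l$ in some subspace $Y\se R_{\leq1}$ of codimension at most two. Then $\mu$ is a nonzero functional on $A/YA$ which kills $R_{\leq\rho-1}$. Hence $\Spec A/YA$ is a subscheme of $Z$ of regularity at least $\rho$, and it lies on a line. That line meets $Z$ in length at least $\rho+1\geq d+2$, and Proposition \ref{prop:line} gives both inequalities.

The last sentence of the statement follows from Lemma \ref{lem:basis}.
\end{proof}

\begin{cor}
Let $d\geq3$. When Algorithm 3 of \cite{BT} tests the length $r$, it is enough to consider the complete staircases of degree at most $\beta(d,n,r)$.
\end{cor}
\begin{proof}
The search stops when $r$ is the cactus rank. In general coordinates the chart contains a minimal scheme, and by Theorem \ref{thm:upper} one of these staircases is a basis for it.
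\end{proof}

\subsection{Sharpness of the bound}

Fix $k>d\geq3$. Let $r=27k$ and $\mathcal E=\{0,1\}\cup\{k+1,\dots,r-1\}$, and define
$$F_{d,k}=\text{the coefficient of $t^{r-1}$ in }\Big(\sum_{i\in\mathcal E}x_it^i\Big)^d .$$
In the language of \cite{BJR}, this is a restriction of the multiplication tensor of $A=\k[t]/(t^r)$. Let $\lambda\in A^*$ extract the coefficient of $t^{r-1}$, and identify $V^*$ with $\langle t^i\mid i\in\mathcal E\rangle\se A$, so that $F_{d,k}(v)=\lambda(v^d)$.

If $u\in V^*$ is a unit of $A$, the rule $v\mapsto v/u$ defines a homomorphism $\varphi:R\to A$ from the ring of the chart $\{u\neq0\}$. It is surjective, as $t/u$ generates the maximal ideal. The functional $g\mapsto\lambda(u^d\varphi(g))$ extends $f^*$. Hence $\Spec A$ is an apolar scheme of length $r$.

We now compare it with any other apolar scheme which is not longer. In the product of the two algebras the linear polynomials are almost closed under multiplication, and this will force the two schemes to have a large common part.

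\begin{prop}\label{prop:rigid}
Every scheme $Z$ apolar to $F_{d,k}$ of length at most $r$ satisfies $\reg Z\geq k$.
\end{prop}
\begin{proof}
Put $\kappa=k-1$, the codimension of $V^*$ in $A$. Choose a unit $u\in V^*$ which vanishes at no point of $Z$. Write $Z=\Spec R/I$, and let $\Lambda$ be an extension of $f^*$ vanishing on $I$. Consider the algebra $A\times\A_\Lambda$, its projection $\pi$ onto $A$, the natural homomorphism $\psi:R\to A\times\A_\Lambda$, and the functional
$$\Psi(a,a')=\lambda(u^da)-\Lambda(a').$$
The pairing defined by $\Psi$ is nondegenerate. The space $W=\psi(R_{\leq1})$ contains $1$, has dimension $r-\kappa$, and is mapped injectively by $\pi$. Since both summands of $\Psi$ come from extensions of $f^*$ and $d\geq3$, we have $\Psi(W^3)=0$. So $W^2$ is orthogonal to $W$, and
$$\dim W^2\leq2r-(r-\kappa)=r+\kappa .$$

\emph{Step 1: a large subalgebra.} Take $C\se W\se D\se W^2$ as in Lemma \ref{lem:dyson}, so that $\dim C\geq r-3\kappa$. Let $H$ be the subalgebra generated by $C$. Then $D$ is an $H$-module containing $H$, and $\pi(H)$ has codimension at most $3\kappa$ in $A$.

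Write $\ord$ for the order in $t$. The orders of the nonzero elements of $\pi(H)$, together with the integers $\geq r$, form an additive semigroup which omits at most $3\kappa$ natural numbers. If $j\geq6\kappa$, one of the $j+1$ pairs $(i,j-i)$ has both entries in the semigroup, so $j$ belongs to it. Hence $t^{6\kappa}A\se\pi(H)$. We put
$$G=\{h\in H\mid\pi(h)\in t^{6\kappa}A\},\qquad\text{so that}\quad\pi(G)=t^{6\kappa}A.$$

\emph{Step 2: a subspace stable under $R$.} The $H$-modules $E_1=D/H$ and $E_2=H\cap\ker\pi$ satisfy
$$\dim E_1+\dim E_2=\dim D-\dim\pi(H)\leq4\kappa .$$
Let $\mathfrak a_i\se H$ be the ideal that Lemma \ref{lem:ann} provides for $E_i$. The space $\pi(\mathfrak a_i)$ has codimension at most $3\kappa+\dim E_i<r$ in $A$. So there is $a_i\in\mathfrak a_i$ with $\ord\pi(a_i)\leq3\kappa+\dim E_i$. We have $a_1^2D\se H$ and $a_2^2E_2=0$, and the element $a=a_1^2a_2^2$ satisfies $\ord\pi(a)\leq20\kappa$.

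Let $w\in W$ and $h\in G$, and choose $h'\in G$ with $\pi(h')=\pi(wh)$. Since $a_1^2w\in H$, the element $a_1^2(wh-h')$ lies in $H$, and therefore in $E_2$. Multiplying by $a_2^2$ we get $w\,ah=ah'$. Thus $aG$ is stable under $W$, and so under $\psi(R)$. Moreover $\Psi(aG)=0$, because $aG\se H\se W^2\se W^3$.

\smallskip
\emph{Step 3: conclusion.} Pick $z\in aG$ with $\ord\pi(z)\leq26\kappa$, and let $g\in I$. For every $g'\in R$,
$$0=\Psi\big(z\,\psi(gg')\big)=\lambda\big(u^d\,\pi(z)\,\varphi(g)\,\varphi(g')\big).$$
Hence $\pi(z)\varphi(g)=0$, so $\varphi(g)\in t^{r-26\kappa}A\se t^{k+1}A$. This means that $Z$ contains the scheme $\Spec A/(t^{k+1})$, of length $k+1$. The image of $R_{\leq1}$ in $A/(t^{k+1})$ is spanned by $1/u$ and $t/u$, so this scheme lies on a line and has regularity $k$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $k>d\geq3$. The form $F_{d,k}$ involves exactly $n+1=25k+d$ variables, and it is concise as a form in these variables. Its cactus rank is $r=27k$, and each of its minimal apolar schemes $Z$ satisfies
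$$\reg Z=k=\frac{r-n+d-1}{2}=\beta(d,n,r).$$
\end{thm}
\begin{proof}
The variable $x_i$ occurs if and only if $r-1-i$ is a sum of $d-1$ elements of $\mathcal E$. This fails exactly when $d\leq r-1-i\leq k$, which excludes $k-d+1$ indices of $\mathcal E$. There remain $r-(k-1)-(k-d+1)=25k+d$ variables. If $x_i$ is given weight $i$, the derivative with respect to $x_i$ has weight $r-1-i$. So the nonzero partial derivatives are independent, which proves conciseness.

Since $x_0$ and $x_1$ occur, the construction of the apolar scheme $\Spec A$ works in these variables as well. So the cactus rank $r'$ is at most $r$. A minimal scheme $Z$ remains apolar, with the same regularity, in the space of all the variables indexed by $\mathcal E$. By Proposition \ref{prop:rigid}, $\reg Z\geq k>d$. Theorem \ref{thm:upper} now gives
$$2k\leq2\reg Z\leq r'-n+d-1\leq r-n+d-1=2k,$$
so equality holds throughout.
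\end{proof}

\subsection{Some examples}

\begin{exmp}
By Theorem \ref{thm:upper}, bases of degree $d$ suffice when $r\leq n+d+2$. The form $F_{d,d+1}$ has $r=n+d+3$ and needs degree $d+1$, so this threshold is exact for every $d\geq3$. For instance, $F_{3,4}$ is a cubic in $103$ variables of cactus rank $108$, and all its minimal schemes have regularity $4$.
\end{exmp}

The second example does not attain the bound, but it is elementary and also covers generalized additive decompositions. It uses the Hessian, in the spirit of \cite{HMV}.

\begin{exmp}\label{ex:gad}
Let $d\geq3$ and $k\geq2$, let $L_1,\dots,L_k$ be pairwise non-proportional linear forms in $x_0,x_1$, and let
$$F=\sum_{i=1}^kL_i^{d-2}\,\big(y_{i,1}^2+\dots+y_{i,2k}^2\big).$$
This form is concise in $2k^2+2$ variables. The displayed sum is a generalized additive decomposition. The apolar scheme associated with it \cite[Section 3]{BOT} has at each $[L_i]$ the apolar algebra of a quadric of rank $2k$, so its length is $k(2k+2)$.

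We claim that every apolar scheme $Z$ of length at most $k(2k+2)$ contains all the points $[L_i]$. If $[L_i]\notin Z$, choose $u\in V^*$ vanishing at $[L_i]$ and at no point of $Z$. In the chart $\{u\neq0\}$, take an extension $\Lambda$ vanishing on the ideal of $Z$. By conciseness $R_{\leq1}$ embeds in $\A_\Lambda$, where its orthogonal has dimension at most $2k-2$. The pairing on $R_{\leq1}$ is a nonzero multiple of the Hessian of $F$ at $u$, so this Hessian has corank at most $2k-2$. But its $2k$ rows indexed by the $y_{i,j}$ are the differentials at $u$ of the forms $2L_i^{d-2}y_{i,j}$. As $L_i(u)=0$, they are all multiples of $L_i$. So the corank is at least $2k-1$, a contradiction.

The points $[L_i]$ are collinear. Hence regularity at least $k-1$ holds for every minimal scheme of $F$, and also for the scheme of every generalized additive decomposition of $F$ of minimal length. For $k\geq d+2$ this exceeds $d$.
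\end{exmp}

\section{Conclusions and further work}\label{sec:conclusions}

\subsection{Waring decompositions}

Theorem \ref{thm:waring} shows that $d$ cannot be replaced by $d-1$ in \cite[Theorem 3.9]{BT}. Its proof uses the syzygies of quadrics, and we have not extended it to $d\geq4$. We have not computed the least admissible $m$ either. Our estimates require far more than the $27$ variables of \cite{Lov}, and it would be interesting to know from which $m$ on the sum of two general orthonormal Fermat cubics has rank $2m$.

\subsection{Cactus decompositions}

By Theorems \ref{thm:upper} and \ref{thm:sharp}, the least value of $r-n$ at which a concise form of degree $d\geq 3$ can have a minimal scheme of regularity $k>d$ is exactly $2k-d+1$. In terms of $r$ alone, for fixed $d\geq3$, the largest regularity grows linearly, with a constant between $1/27$ and $1/2$ that we have not determined. All our examples use many variables. We do not know whether bases of degree $d$ always suffice for ternary forms.

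\end{document}
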